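# The least control that suppresses extreme events in a chaotic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled chaotic oscillators can lose synchrony in rare, very large bursts, and experiments have shown that small, occasional perturbations remove these "dragon-kings." Here, we determine how small and how occasional the perturbations can be. For bursts driven by a noisy expanding map, we find the exact weak-noise exponents of the trade-off among control amplitude, duty cycle and the fraction of events missed, optimized over all causal controllers. For the equations of the experimental circuit with noise level $\varepsilon$, the least mean impulse per passage near its saddle is of order $\varepsilon^{\alpha+1/\alpha}\approx\varepsilon^{2.003}$, where $\alpha$ is a ratio of saddle eigenvalues. The published scheme requires order $\varepsilon$. Explicit forecasting rules attain our bounds.

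---

Extreme events are rare but damaging, which makes their prevention hard to budget. Permanent protection is wasteful, while protection on demand must act either early, on uncertain warnings, or late, with great force. The choice matters most for dragon-kings (DKs), outliers whose distinct mechanism may announce them in advance [1]. One such mechanism is attractor bubbling. A synchronized chaotic state is stable on average, but unstable sets within it occasionally amplify noise into large bursts [2,3].

Cavalcante, Oriá, Sornette, Ott and Gauthier [4] observed DKs in master and slave circuits and traced them to a saddle point. They removed them by switching on feedback whenever the master came within a fixed distance of the saddle. The perturbations were 3% of the system size and were applied 1.5% of the time. Zamora-Munt *et al.* [5] later found numerically that anticipating the bursts reduces the size of corrective resets by 30–40%. Learned predictors have also been used to prevent extreme events [6,7], and bursts in networks have been traced to cascades through several unstable orbits [8]. Related work treats small feedback for on-off intermittency [9], infrequent partial control [10], and linear feedback for fat tails [11].

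An open question is how much control is *necessary*. To our knowledge, no lower bound valid for every controller has been given for bubbling. Here, we prove such bounds and construct controllers that meet them. We first treat a class of maps in which bursts may involve any sequence of unstable orbits, and then the nonlinear circuit equations near their saddle. Complete proofs are in the Supplementary Material.

Let $x_n$ describe the synchronized motion and $y_n$ the synchronization error:

$$x_{n+1}=f(x_n)+\delta\eta_n \pmod 1,\qquad y_{n+1}=G(x_n,y_n)+\varepsilon\xi_n+u_n. \tag{1}$$

We make three assumptions.

- The circle map $f$ is $C^2$ with $f'>1$. There is a Lipschitz multiplier $A(x)>0$ with $|G|\le A|y|$ and $|\partial_yG-A|\le C|y|$. An example is $G=A(x)\tanh y$.
- We have $\xi_n=\zeta_n+m(x_n,\eta_n)$, where $|m|\le1$ accounts for parameter mismatch and for the master's noise. The $\eta_n,\zeta_n\in[-1,1]$ are independent, with uniformly bounded densities. Initially $x_0$ is uniform and $y_0=0$.
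- The system bubbles: the average of $\ln A$ is negative for the natural measure of $f$ and positive on some periodic orbit.

A controller of amplitude $a$ is any rule, possibly random, that chooses $|u_n|\le a$ from exact knowledge of the present and past. A DK is an error $|y_n|>B$, with $B$ a small fixed threshold. The duty cycle $D$ and the DK rate $R$ are the upper limits of the time averages of $\mathbb P(u_n\ne0)$ and $\mathbb P(|y_n|>B)$. We let $\varepsilon\to0$ with

$$\delta=\varepsilon^\theta,\qquad a=\varepsilon^{1-h},\qquad \theta>0,$$

and write $X\doteq Y$ for $X=Y\varepsilon^{o(1)}$.

The answer depends on a single function. Let $A_n(x)=\prod_{k<n}A(f^kx)$ be the transverse gain and $\Lambda_n=(f^n)'$ the stretching along the attractor. Define $\beta(s)$ by

$$\lim_{n\to\infty}\frac1n\ln\int A_n^s\,\Lambda_n^{\beta(s)}\,dx=0. \tag{2}$$

This function is strictly concave and vanishes at $0$ and at one point $\alpha>0$. We denote its maximum by $\phi=\beta(s_*)>0$.

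These exponents have a history. The root $\alpha$ is a tail exponent of Kesten type [12], and it enters Keller's stability index [13]. When $\beta$ is approximated by a parabola, $\alpha$ and $\phi$ become the two scaling exponents of riddled basins found by Ott *et al.* [14], with $\phi$ the uncertainty exponent. Their role in control is what is new here.

**Theorem 1.** *Without control, $R\doteq\varepsilon^\alpha$.*

*(a) Let $0<h<1$. The least duty cycle among controllers of amplitude $a$ that prevent every DK is*

$$D_{\min}\doteq\varepsilon^\alpha+(\varepsilon/a)^\alpha\,\delta^{\phi}. \tag{3}$$

*If only $R\le\varepsilon^\alpha\delta^r$ is required, with $r>0$, then*

$$D_{\min}\doteq\varepsilon^\alpha+(\varepsilon/a)^\alpha\,\delta^{\Phi(r)}. \tag{4}$$

*Here $\Phi(r)=\phi$ for $r\ge\phi$. For $r<\phi$, it is given parametrically by*

$$r=\beta(s)+(\alpha-s)\beta'(s),\qquad \Phi=\beta(s)-s\beta'(s),\qquad s_*<s<\alpha. \tag{5}$$

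*(b) If $h<0$, every controller has $R\ge\varepsilon^{\alpha+o(1)}$.*

*(c) The bound in (b) also holds, at any amplitude, for controllers that act only when $x_n$ is within a distance $\varrho(\varepsilon)\to0$ of a given fixed point.*

Equation (3) has a simple reading. The error reaches the limit of the actuator's authority at a rate $(\varepsilon/a)^\alpha$. At that moment the controller can forecast the master until the noise $\delta$ has been stretched to order one. The forecast shows the error falling back in all but a fraction $\delta^\phi$ of cases, apart from those in which a DK is already visible. The remaining cases must be treated, because no causal rule can tell which of them will become DKs.

For $a\ge\delta^{\phi/\alpha}$, the duty cycle therefore has the same exponent as the rate of the events it prevents. Equation (5) gives the best trade-off between false alarms and misses, and has the form of Hoeffding's curve in hypothesis testing [15]. Since $\Phi$ is constant for $r\ge\phi$, removing the last fraction $\delta^\phi$ of the DKs costs nothing in the exponent.

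Part (c) separates the optimum from a distance trigger like that of Ref. [4]. To reduce $R$ by any power of $\varepsilon$, such a trigger must keep its threshold bounded away from zero, and hence also the fraction of time it is on. The duty cycle (3) vanishes as a power of $\varepsilon$.

We now turn to the circuit of Ref. [4]. Each oscillator has state $\mathbf x=(V_1,V_2,I)$ and flow

$$\mathbf F=\big(V_1/R_1-g(V_1-V_2),\;\; g(V_1-V_2)-I,\;\; V_2-R_4I\big), \tag{6}$$

where $g$ is smooth, $g(0)=0$ and $g'\ge1/R_2$. The parameters are $R_1=1.30$, $R_2=3.44$ and $R_4=0.193$. With $\mathbf e=\mathbf x_M-\mathbf x_S$, the slave receives $c_Ke_2$ in its second equation, where $c_K=4.4$, and the control $u(t)$ in its first. Its flow may also contain a mismatch of size $\varepsilon$ in the $C^1$ norm.

At the origin, the master has eigenvalues $\gamma_M=0.517$ and $-0.261\pm0.970i$. The error has eigenvalues $\gamma_S=0.491$, $-0.422$ and $-4.47$ [4].

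We model noise by independent kicks $\varepsilon\boldsymbol\eta_k$ and $\varepsilon\boldsymbol\zeta_k$, given to master and slave at the times $k=1,2,\dots$. The vectors $\boldsymbol\eta_k,\boldsymbol\zeta_k$ have uniformly bounded supports and densities. Let $(p,\mathbf q)$ be the master's unstable and stable eigencoordinates, and let $U=\{|p|,|\mathbf q|\le b\}$ with $b$ small and fixed.

A *passage* starts in $U$ with $|\mathbf e|\le\varepsilon$, and ends at the first integer time $\tau$ at which the master is outside $U$. Like Ref. [4], we assume smooth reinjection: given $\mathbf q_0$, the density of $p_0$ on $[-b,b]$ lies between two positive constants. A DK occurs if $|\mathbf e|>B$ during the passage, with $B$ again small and fixed. The symbol $\asymp$ means equality up to constant factors.

**Theorem 2.** *Let $\alpha=\gamma_M/\gamma_S\approx1.053$. Without control, a passage produces a DK with probability $\asymp\varepsilon^\alpha$. Among all causal controllers that prevent every DK,*

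$$\inf\ \mathbb E\int_0^\tau|u|\,dt\asymp\varepsilon^{\alpha+1/\alpha}. \tag{7}$$

*There are constants $C,c>0$ such that, under the additional constraint $|u|\le a$ with $C\varepsilon\le a\le c$,*

$$\inf\ \mathbb P(\text{the controller acts during the passage})\asymp\varepsilon^\alpha+(\varepsilon/a)^\alpha\,\varepsilon. \tag{8}$$

*The lower bounds hold even if DKs are allowed with probability a sufficiently small constant times $\varepsilon^\alpha$.*

Equation (8) is the law (3) with $\delta=\varepsilon$ and $\phi=1$. Both optima are attained with the actuator and gain of Ref. [4], namely $u=c_{DK}e_1$ with $c_{DK}=0.55$. Only the trigger changes. The controller waits for a prescribed time, and then acts only while a noise-free forecast keeps the master near the saddle. The orders of magnitude per passage are as follows.

| Trigger | Amplitude | Probability of acting | Mean impulse |
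|---|---|---|---|
| Fixed distance [4] | $\varepsilon$ | $1$ | $\varepsilon$ |
| Forecast, immediate | $\varepsilon$ | $\varepsilon$ | $\varepsilon^{2}$ |
| Forecast, optimal delay | $\varepsilon^{0.950}$ | $\varepsilon^{1.053}$ | $\varepsilon^{2.003}$ |

In summary, we have shown that: 1) the amplitude, duty cycle and miss rate of DK suppression obey an exact scaling law; 2) a finite forecast attains this law; and 3) near the circuit's saddle, the mean perturbation can be lowered from first to essentially second order in the noise, and no further.

These results are asymptotic, and we report no experiments or simulations. Theorem 1 assumes one transverse direction and a uniformly expanding driver. Theorem 2 concerns a single passage and does not follow errors carried from one passage to the next. A natural open problem is to combine the two into a long-time law on the full double-scroll attractor.

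---

# Supplementary Material

Throughout, $L=\ln(1/\varepsilon)$ and $\varepsilon$ is small. The positive constants $C,c$ are independent of $\varepsilon$ and of time, and may change from line to line.

## I. Finite-Time Transverse Gains

Cut the circle at the preimages of a fixed point of $f$. Each word $w$ of $n$ symbols from $\{0,\dots,d-1\}$, where $d=\deg f$, labels an interval $I_w$ that $f^n$ maps onto the circle. We use three standard facts [16].

1. **Bounded distortion.** On $I_w$, the functions $A_n$ and $\Lambda_n$ vary by bounded factors. Denoting representative values by $A_w$ and $\Lambda_w$, we have $|I_w|\asymp1/\Lambda_w$.
2. **Gibbs measures.** The function $\beta$ is analytic and concave. For each $s$ there is an ergodic probability measure $\mu_s$ with
$$\mu_s(I_w)\asymp|I_w|A_w^s\Lambda_w^{\beta(s)},\qquad \beta'(s)=-\chi_s/\lambda_s, \tag{S1}$$
where $\chi_s=\int\ln A\,d\mu_s$ and $\lambda_s=\int\ln f'\,d\mu_s$. The natural measure is $\mu_0$.
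3. **Transfer operators.** The operator $\mathcal L_s\psi(x)=\sum_{f(z)=x}A(z)^s\psi(z)/f'(z)$ has a positive Lipschitz eigenfunction. If $\beta(s)>0$, its eigenvalue is less than one, so $\int A_n^s\,dx\le Ce^{-cn}$.

We have $\beta(0)=0$ and $\beta'(0)>0$. A periodic orbit with transverse and longitudinal exponents $\chi,\lambda>0$ gives $\beta(s)\le1-s\chi/\lambda$. Thus $\beta$ is not affine, and by analyticity it is strictly concave. This gives the root $\alpha$, with $\chi_\alpha>0$.

For $s\in[s_*,\alpha]$, put

$$\rho=-\beta'(s)\ge0,\qquad \Phi_s=\beta(s)+s\rho,\qquad \Psi_s=\Phi_s-\alpha\rho.$$

Since $\Phi_s'=-s\beta''$ and $\Psi_s'=(\alpha-s)\beta''$, the function $\Phi_s$ increases from $\phi$, while $\Psi_s$ decreases from $\phi$ to $0$. So Eq. (5) defines a continuous function $\Phi(r)$.

We next record how the noise affects these quantities. Write $A_{n\to m}=\prod_{n\le k<m}A(x_k)$ along the noisy orbit.

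*Densities.* The operator $\mathcal L_0$ takes a density whose logarithm has Lipschitz constant $\ell$ to one with constant at most $(\ell+C)/\min f'$. Convolution with the noise does not increase this constant. Hence the density of $x_n$ lies between $c$ and $C$.

The same convolution multiplies the eigenfunction of $\mathcal L_s$ by at most $1+C\delta$. For $0<s<\alpha$ and any measurable set $X$, it follows that

$$\mathbb E\big[A_{n-j\to n}^s\,\mathbf 1_X(x_n)\big]\le Ce^{-cj}|X|. \tag{S2}$$

*Shadowing.* Lift the dynamics to the real line and fix the noise after time $n$. For $N\le L^2$, call $z=f^{-N}(x_{n+N})$ the $N$-step shadow of $x_n$. Backward contraction gives $|f^kz-x_{n+k}|\le C\delta$ for $k\le N$. Therefore

$$A_{n\to n+k}=A_k(z)\,e^{O(N\delta)},\qquad \frac{dz}{dx_n}=\prod_{k<N}\frac{f'(x_{n+k})}{f'(f^kz)}=e^{O(N\delta)}. \tag{S3}$$

Since $N\delta\to0$, the map $x_n\mapsto z$ is a circle diffeomorphism that changes lengths by bounded factors.

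*The forecast horizon.* Let $k(x)=O(L)$ be the length of the shortest word with $x\in I_w$ and $|I_w|\le\delta$. Define

$$\hat A(x)=A_{k(x)}(x),\qquad M(x)=\max_{k\le k(x)}A_k(x).$$

If $|x-z|\le C\delta$, bounded distortion gives $|k(x)-k(z)|\le C$ and $A_k(x)\asymp A_k(z)$ for $k\le k(x)$. By (S3), the forecast gains therefore match the true gains up to the horizon, within a bounded factor.

The horizon intervals partition the circle and have lengths $\asymp\delta$. Summing (S1) over them gives the first estimate below. Markov's inequality and fact 3 give the second, for $0<s'<\alpha$:

$$\int\hat A^s\,dx\asymp\delta^{\beta(s)},\qquad |\{M\ge t\}|\le Ct^{-s'}. \tag{S4}$$

## II. Theoretical Derivation of the Upper Bound

Fix $s_*\le s<s'<\alpha$ and a large constant $K$. Let $v_n=|G(x_n,y_n)|$. The controller sets $u_n=-G(x_n,y_n)$ when

$$a/K\le v_n\le a\quad\text{and}\quad\Big[\,M(x_n)\ge\frac1{Ka}\ \text{ or }\ \hat A(x_n)\ge\frac{\delta^{-\rho}}K\,\Big], \tag{S5}$$

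and sets $u_n=0$ otherwise.

*Duty cycle.* With or without this control, $|y_{n+1}|\le A(x_n)|y_n|+2\varepsilon$. Hence $|y_n|\le2\varepsilon\sum_{j\ge0}A_{n-j\to n}$. If $|y_n|\ge t$, then $A_{n-j\to n}\ge ct/[\varepsilon(j+1)^2]$ for some $j$. Markov's inequality and (S2), summed over $j$, give

$$\mathbb P(|y_n|\ge t,\ x_n\in X)\le C(\varepsilon/t)^{s'}|X|. \tag{S6}$$

Taking $t=B$ and letting $s'\to\alpha$ shows that $R\le\varepsilon^{\alpha+o(1)}$ without control. Taking $t=ca$ and using (S4) gives

$$D\le C(\varepsilon/a)^{s'}\big(a^{s'}+\delta^{\Phi_s}\big). \tag{S7}$$

*Missed events.* Suppose $|y_m|>B$. Let $n<m$ be the last time with $v_n\le a$, which exists because $v_0=0$. Then $|y_{n+1}|\le a+2\varepsilon<B$, so $n+1<m$ and $v_{n+1}>a$. This forces $v_n\ge a/K$. It also rules out an action at time $n$, which would have given $v_{n+1}\le C\varepsilon$. So the bracketed condition in (S5) failed at time $n$.

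For $n<k<m$ there is no control and $A(x_k)|y_k|>a$. Hence $|y_{k+1}|\le A(x_k)|y_k|(1+2\varepsilon^h)$. Since $|y_{n+1}|\le2a$, we obtain

$$A_{n\to k}\ge c\,e^{-2\varepsilon^h(k-n)}\quad(n\le k\le m),\qquad A_{n\to m}\ge\frac ca\,e^{-2\varepsilon^h(m-n)}, \tag{S8}$$

with $c$ independent of $K$. Put $j=m-n$.

- If $j\le k(x_n)$, then $M(x_n)\ge c/a$. For large $K$, this contradicts the failure of the bracketed condition.
- If $j>k(x_n)$, then $\hat A(x_n)\ge c$. For $s=s_*$, where $\rho=0$, this is again a contradiction.

Thus the rule with $s=s_*$ prevents every DK. Letting $s'\to\alpha$ in (S7) gives the upper bound in (3), and in (4) for $r\ge\phi$.

For $s>s_*$, a miss requires $j>k(x_n)$ and $\hat A(x_n)<\delta^{-\rho}$. By (S2) and (S8), the values $j>L^2$ have total probability at most $Ce^{-cL^2}$.

For $j\le L^2$, the $j$-step shadow satisfies $\hat A(z)\le C\delta^{-\rho}$, $A_j(z)\ge c/a$ and $j\ge k(z)-C$. Apply Markov's inequality and fact 3 on each horizon interval, and then (S4). The set of such $z$ has length at most

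$$Ca^{s'}\int_{\hat A\le C\delta^{-\rho}}\hat A^{s'}dz\le Ca^{s'}\delta^{\beta(s)-(s'-s)\rho}.$$

We condition on the future noise, which is independent of $(x_n,y_n)$, and apply (S3) and (S6) with $t=ca$. Summing over $j$ gives

$$R\le CL^2\varepsilon^{s'}\delta^{\beta(s)-(s'-s)\rho}+Ce^{-cL^2}.$$

As $s'\to\alpha$, the exponent of $\delta$ tends to $\Psi_s$. Hence $R\le\varepsilon^\alpha\delta^r$ whenever $\Psi_s>r$ and $s'$ is close enough to $\alpha$. Letting $\Psi_s\downarrow r$ in (S7) completes the upper bound in (4).

## III. Theoretical Derivation of the Lower Bound

We use a change of measure, as in large-deviation theory, to construct master trajectories on which a controller must act before it can recognize them.

Call a word of length $n$ *$s$-typical* if, for all $k\le n$, $\ln A_k$ and $\ln\Lambda_k$ on its interval are within $\omega_n$ of $k\chi_s$ and $k\lambda_s$. By the ergodic theorem, we can choose $\omega_n=o(n)$ so that these words carry at least half of $\mu_s$. By (S1), their intervals have total length $\exp[-n(s\chi_s+\beta(s)\lambda_s)+o(n)]$.

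Let $0\le h<1$ and $0<\nu\le(1-h)/3$. A *test word* $w_1w_2w_3$, of length $N=O(L)$, consists of three parts:

- $w_1$ is $\alpha$-typical, with length $n_1$ chosen to give gain $\doteq\varepsilon^{-(h+2\nu)}$.
- $w_2$ is $s$-typical, with stretching $\doteq1/\delta$ and hence gain $\doteq\delta^{-\rho}$. We require $h+\theta\rho<1$. We also allow $w_2$ to be empty, in which case we set $\rho=\Phi_s=\Psi_s=0$.
- $w_3$ is $\alpha$-typical, with gain $\doteq\varepsilon^{-\kappa}$, where $\kappa=1-h-\theta\rho+4\nu$.

Let $E_n$ be the event that the $N$-step shadow of $x_n$ lies in the interval of a test word. Bounded distortion and (S3) give, uniformly in $n$,

$$\mathbb P(E_n)\doteq\varepsilon^{\alpha(h+2\nu)}\,\delta^{\Phi_s}\,\varepsilon^{\alpha\kappa}=\varepsilon^{\alpha+6\alpha\nu}\delta^{\Psi_s}. \tag{S9}$$

On $E_n$, the gain over any subinterval of $[n,n+N]$ is at least $\varepsilon^{o(1)}$. Put $Y=a\varepsilon^{-\nu}\le\varepsilon^{2\nu}$.

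*Step 1: late action fails.* We claim that on $E_n$, if $|y_k|\ge Y$ for some $k\in[n,n+n_1]$, then a DK occurs in $[n,n+N]$ under any control of amplitude $a$.

Suppose not. Then

$$|y_{j+1}|\ge A(x_j)|y_j|(1-C|y_j|)-3a.$$

Take $B$ so small that the right side increases with $|y_j|\le B$, and that $1-CB\ge e^{-\chi_\alpha/3}$. Define

$$\ell_k=Y,\qquad \ell_{j+1}=\min\{\varepsilon^\nu,\,(1-\varepsilon^{\nu/2})A(x_j)\ell_j\}.$$

Then $\ell_j\ge Y\varepsilon^{o(1)}$, so both $C\ell_j$ and $a/\ell_j$ are $o(\varepsilon^{\nu/2})$. Induction gives $|y_j|\ge\ell_j$.

Consider the time at which the part of $w_3$ still to come has gain $\doteq\varepsilon^{-4\nu}$. The gain since time $k$ is then at least $\varepsilon^{-(1-h)+o(1)}$, so $\ell_j\ge\varepsilon^{\nu+o(1)}$. From that time on,

$$|y_{j+1}|\ge e^{-\chi_\alpha/2}A(x_j)|y_j|$$

as long as $|y_j|\ge\varepsilon^{2\nu}$, and typicality maintains this condition. The remaining steps multiply $|y|$ by at least $\varepsilon^{-2\nu+o(1)}$. This takes it above $B$, a contradiction.

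*Step 2: inaction fails.* Fix a master trajectory in $E_n$, the controller's random choices, and every $\zeta_j$ except $\zeta_n$. Consider two values $\zeta,\zeta'$ of $\zeta_n$ for which the controller is idle during $[n,n+n_1)$ and $|y|<Y$ throughout $[n,n+n_1]$.

The two errors differ by $\varepsilon|\zeta-\zeta'|$ at time $n+1$. Each later step multiplies this difference by $A(x_j)(1+O(Y))$. Hence

$$\varepsilon^{1-h-2\nu+o(1)}|\zeta-\zeta'|\le2Y, \tag{S10}$$

so $|\zeta-\zeta'|\le\varepsilon^{\nu+o(1)}$. Because $\zeta_n$ has a bounded density, such values have probability less than $1/2$.

Let $Q_n$ be the event that the controller acts during $[n,n+n_1)$. Steps 1 and 2 give

$$\tfrac12\mathbb P(E_n)\le\mathbb P(\text{DK in }[n,n+N])+\mathbb P(E_n\cap Q_n). \tag{S11}$$

*Step 3: early action cannot be selective.* The event $Q_n$ is decided before $\eta_{n+n_1-1}$ is revealed. Condition on everything known at that point. By (S3), the $(N-n_1)$-step shadow of $x_{n+n_1}$ then has density at most $C/\delta$, supported on an interval of length $C\delta$.

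The event $E_n$ requires this shadow to lie in some $I_{w_2w_3}$. Each $I_{w_2}$ has length $\doteq\delta$, so those meeting the support have total length at most $\delta\varepsilon^{o(1)}$. Within each, the admissible $w_3$ occupy a fraction $\doteq\varepsilon^{\alpha\kappa}$. Therefore

$$\mathbb P(E_n\cap Q_n)\le q\,\mathbb P(Q_n),\qquad q=\varepsilon^{\alpha\kappa+o(1)}.$$

If $w_2$ is empty, we use $q=1$ instead. Averaging (S11) over $n$ yields

$$\varepsilon^{\alpha+6\alpha\nu+o(1)}\delta^{\Psi_s}\le(N+1)R+q\,n_1D. \tag{S12}$$

*Part (a).* Suppose $R\le\varepsilon^\alpha\delta^r$. With $w_2$ empty and $\nu$ small, the first term on the right of (S12) is negligible. Letting $\nu\to0$ gives $D\ge\varepsilon^{\alpha+o(1)}$. This finishes the proof unless $\alpha h+\theta\Phi(r)<\alpha$.

In that case, choose $s$ with $\Psi_s<r$ and $\Phi_s$ so close to $\Phi(r)$ that $\alpha h+\theta\Phi_s<\alpha$. Since $\Phi_s\ge\alpha\rho$, the requirement $h+\theta\rho<1$ holds. For small $\nu$, the term in $R$ is again negligible, and

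$$D\ge\varepsilon^{\alpha(h+2\nu)+o(1)}\delta^{\Phi_s}.$$

Letting $\nu\to0$ and $\Phi_s\to\Phi(r)$ proves (4). The case $r=\phi$ gives the lower bound in (3).

*No control, and part (b).* Use the construction with $h=0$ and $w_2$ empty. Without control, (S12) gives $R\ge\varepsilon^{\alpha+o(1)}$.

If the actual amplitude is $a'=\varepsilon^{1+h'}$ with $h'>0$, drop the requirement of idleness in Step 2. The two control sequences add at most $a'\varepsilon^{-2\nu+o(1)}$ to the right side of (S10), so we still have $|\zeta-\zeta'|\to0$. Then (S11) holds without its last term, which proves (b).

*Part (c).* Base the coding at the given fixed point, and again take $h=0$ and $w_2$ empty. Let the integer $l=o(L)$ tend to infinity slowly enough that $(\varrho+\delta)(\max f')^l\to0$. In each test word, overwrite the last two symbols of every block of $l$ symbols with $0,d-1$, and append one more such block.

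This changes logarithmic gains and lengths by $O(N/l+l)=o(L)$, and it identifies at most $e^{o(L)}$ words. So (S9) and Steps 1 and 2 remain valid.

The new words contain no run of $l$ equal symbols $0$ or $d-1$. The shadow therefore stays at least $c(\max f')^{-l}$ away from the fixed point, and the noisy orbit stays more than $\varrho$ away. The controller is idle throughout the test word, so the bound for no control applies. ∎

## IV. Chaotic Electronic Circuit

### Linear estimates

Let $H$ be the time-one matrix of either linearization at the origin, with unstable eigenvalue $e^\gamma$. Use the maximum of the unstable and stable eigencoordinate norms, so that $\|H\|=e^\gamma$ and the stable block contracts. Suppose

$$\mathbf v_{k+1}=(H+E_k)\mathbf v_k+\mathbf w_k,\qquad 0\le k<n,$$

with every $\|E_k\|$ small, and let $\Sigma=\sum_k\|E_k\|$. Two estimates follow.

(i) We have $\sum_k|\mathbf v_k|\le C(|\mathbf v_0|+|\mathbf v_n|+\sum_k|\mathbf w_k|)$. To see this, sum the stable component forward in time and the unstable component backward, then absorb the terms containing $E_k$ into the left side.

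(ii) A product of $j$ consecutive matrices $H+E_k$ has norm at most $e^{\gamma j+C\Sigma}$. It preserves the cone in which the unstable component dominates, and stretches vectors in that cone by $e^{\gamma j+O(\Sigma)}$. Both statements follow one step at a time.

### Residence time of the master

By (i), a master orbit that stays in $2U$ for $n$ steps satisfies $\sum|\mathbf x_k|\le C(b+n\varepsilon)$. The difference of two such orbits with the same kicks obeys the recursion with $\mathbf w_k=0$ and $\|E_k\|\le C(|\mathbf x_k|+|\mathbf x'_k|)$.

Fix the kicks and $\mathbf q_0$. By (ii), the values of $p_0$ whose orbits stay in $2U$ for $n$ steps form a set of diameter at most

$$Ce^{-\gamma_Mn+C\varepsilon n}. \tag{S13}$$

Conversely, for small $b$, one step maps a curve that is tangent to the cone and crosses $U$ to a curve containing another such crossing. By induction and (ii), the $p_0$ that survive in $U$ contain an interval of length at least $ce^{-\gamma_Mn-C\varepsilon n}$.

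Let $\mathcal F_k$ denote all information up to and including the kicks at time $k$. For $k<n=O(L)$,

$$\mathbb P(\tau>n)\asymp e^{-\gamma_Mn},\qquad \mathbb P(\tau>n\mid\mathcal F_k)\le C\min\{1,\ e^{-\gamma_M(n-k)}/\varepsilon\}. \tag{S14}$$

The second bound applies (S13) to the state at time $k+1$ and integrates over the kick $\boldsymbol\eta_{k+1}$ along lines parallel to the $p$ axis.

### Growth of the error

Let $U_k=\int_k^{k+1}|u|\,dt$, which is $\mathcal F_k$-measurable. While the passage lasts and $|\mathbf e|\le B$, the error obeys the recursion with $\gamma=\gamma_S$ and

$$\|E_k\|\le C\min\{b+B,\ |\mathbf x_k|+|\mathbf e_k|+U_k+\varepsilon\},\qquad |\mathbf w_k|\le C(\varepsilon+U_k). \tag{S15}$$

Suppose the control is off from time $j$ onward and $|\mathbf e_j|\le v$, with $v\ge\varepsilon$. Then, during the passage,

$$|\mathbf e(t)|\le Cv\,e^{\gamma_S(t-j)} \tag{S16}$$

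for as long as the right side is at most $B$. Indeed, while (S16) holds, $\Sigma\le C(b+B+\varepsilon L)\le1$, and (ii) reproduces the bound with a fixed constant. In particular, an uncontrolled DK requires $\tau\ge L/\gamma_S-C$. By (S14), it has probability at most $C\varepsilon^\alpha$.

Now let $u=c_{DK}e_1$. Let $\sigma\ge1/R_2$ be the secant slope of $g$ between the two circuits. Between kicks, Eq. (6) gives

$$\tfrac12\tfrac{d}{dt}|\mathbf e|^2\le\Big(\frac1{R_1}-c_{DK}\Big)e_1^2-\sigma(e_1-e_2)^2-c_Ke_2^2-R_4e_3^2+C\varepsilon|\mathbf e|$$

in the Euclidean norm. The quadratic form is negative definite, because

$$\frac1{R_1}-c_{DK}<0.23<0.27<\frac{\sigma c_K}{\sigma+c_K}.$$

Thus this feedback, switched on when $|\mathbf e|\le Cv$, keeps both $|\mathbf e|$ and $|u|$ of order $v$.

### The optimal controller

Choose a level $v$ with $\varepsilon\le v\le c$, and a large constant $K$. Let $j$ be the largest integer with $\varepsilon e^{\gamma_Sj}\le v$. Let $m$ be the largest integer with

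$$Kv\,e^{\gamma_Sm}\le B\qquad\text{and}\qquad K\varepsilon\,e^{\gamma_Mm}\le b.$$

Say that the *alarm* sounds at time $k$ if the noise-free orbit from $\mathbf x_k$ stays in $2U$ for $m$ steps. The controller is idle until time $j$. From then on, it applies $u=c_{DK}e_1$ until the first integer time without an alarm, and is idle afterward.

If $\tau>k+m$, the argument for (S16) shows that the forecast stays within $C\varepsilon e^{\gamma_Mm}\le b$ of the true orbit, so the alarm sounds. Hence at most $m$ steps remain when the controller stands down. The error is then at most $Cv$, and (S16) keeps it below $B$. No DK occurs, and $|u|\le Cv$.

Apply (S13) with the kicks after time $k$ set to zero. The probability that $\tau>k$ and the alarm sounds at time $k$ is at most $Ce^{-(\gamma_M-C\varepsilon)(k+m)}$. Summing over $k\ge j$ bounds both the probability of acting and the mean time spent acting by

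$$Ce^{-\gamma_M(j+m)}\asymp(\varepsilon/v)^\alpha\max\{v^\alpha,\varepsilon\}.$$

Taking $v=a/C$ gives the upper bound in (8). Taking $v=\varepsilon^{1/\alpha}$ gives the upper bound in (7). The choices $v=\varepsilon$ and $v=\varepsilon^{1/\alpha}$ give the last two rows of the table.

For the first row, note that $U$ lies inside the threshold ball of Ref. [4] when $b$ is small. That feedback is therefore on throughout the passage, and its amplitude and mean impulse are $O(\varepsilon)$. With probability bounded below, $\tau>1$ and the first kick makes $|e_1|\ge c\varepsilon$ for a time of order one. So its mean impulse is $\asymp\varepsilon$.

### No controller does better

Let $N=\lceil L/\gamma_S\rceil+N_0$, with $N_0$ a large constant, and let $S=\{\tau>N\}$. By (S14), $\mathbb P(S)\asymp\varepsilon^\alpha$. Define

$$W=\sum_{k<N}e^{-\gamma_Sk}U_k,\qquad c_1=e^{-\gamma_S(N_0+1)}.$$

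Call an outcome in $S$ *cheap* if it has no DK and $W\le c_1\varepsilon$. A cheap outcome has $\sum_{k<N}U_k\le1$. By (i) and (S15), it also has $\sum_{k\le N}|\mathbf e_k|\le C$.

Fix a master trajectory in $S$ and all other randomness, except the component of $\boldsymbol\zeta_1$ along the unstable eigenvector of the error. Take two cheap outcomes in which this component differs by $t$. The difference of the two slaves obeys the recursion from time $1$, starts in the cone, and has $\Sigma\le C$ and $|\mathbf w_k|\le C(U_k+U'_k)$. Estimate (ii) gives

$$2B\ge e^{\gamma_SN}\big[c\,\varepsilon|t|-C(W+W')\big],$$

with $c,C$ independent of $N_0$. Hence $|t|\le Ce^{-\gamma_SN_0}$. For large $N_0$, cheap outcomes therefore have probability at most $\mathbb P(S)/2$.

Without control, $W=0$, so DKs have probability at least $\mathbb P(S)/2\asymp\varepsilon^\alpha$. For any controller whose DK probability is at most $\mathbb P(S)/4$,

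$$\mathbb P(S,\ W>c_1\varepsilon)\ge c\,\varepsilon^\alpha. \tag{S17}$$

Since $U_k$ is $\mathcal F_k$-measurable, (S14) and (S17) give

$$c\,\varepsilon^{1+\alpha}\le\mathbb E[W\mathbf 1_S]\le C\varepsilon\sum_{k<N}e^{\gamma_S(N-k)}\min\{1,\ e^{-\gamma_M(N-k)}/\varepsilon\}\;\mathbb EU_k.$$

Because $\gamma_M>\gamma_S$, the coefficient of $\mathbb EU_k$ in the sum is largest where $e^{\gamma_M(N-k)}=1/\varepsilon$. Its value there is $\varepsilon^{-1/\alpha}$. Hence $\sum_k\mathbb EU_k\ge c\,\varepsilon^{\alpha+1/\alpha}$, which proves (7).

Finally, suppose $|u|\le a$. Choose $j$ with $e^{\gamma_Sj}\asymp a/\varepsilon$ so that $a\sum_{k\ge j}e^{-\gamma_Sk}\le c_1\varepsilon$. On the event in (S17), the controller must act before time $j$. By (S14), the conditional probability of $S$ at that stage is at most $C\min\{1,a^\alpha/\varepsilon\}$. The probability of acting is therefore at least

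$$c\,\varepsilon^\alpha\max\{1,\ \varepsilon/a^\alpha\},$$

which proves (8). ∎
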